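\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,parskip}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\St}{\mathrm{St}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{On extensions for the Ree groups of type $F_4$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group of type $F_4$ in characteristic $2$, and let $G(\sigma)={}^2F_4(2^{2s+1})$ be a Ree group inside it. Radu showed for $s\geq 7$ that simple $kG(\sigma)$-modules have no self-extensions, and that $\Ext^1$ between any two of them agrees with $\Ext^1$ for $G$ after a cyclic shift of the digits of the highest weights. We give a short proof of both statements, valid for $s\geq3$. An elementary estimate on weights replaces all explicit computations of cohomology groups and tensor products.
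\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group of type $F_4$ over an algebraically closed field $k$ of characteristic $2$, and let $\tau$ be its special isogeny. For $r=2s+1$, the fixed points of $\sigma=\tau^r$ form the Ree group $G(\sigma)={}^2F_4(2^r)$. Every simple $kG(\sigma)$-module is the restriction of a simple $G$-module, and one would like to describe the extensions between them in terms of $G$ as well.

Comparisons of this kind go back to Cline, Parshall, Scott and van der Kallen \cite{CPSvdK}. For the Chevalley and Steinberg groups over sufficiently large fields, Bendel, Nakano and Pillen \cite{BNP02, BNP06} identified $\Ext^1$ between simple modules with $\Ext^1$ for the algebraic group, after a cyclic shift of the digits of the highest weights. Stewart \cite{Ste13} carried their method over to ${}^2F_4(2^{2s+1})$ for $s\geq10$. Radu \cite[Theorems 4.2.3 and 4.2.5]{Rad21} obtained the shift theorem, and the vanishing of self-extensions, for $s\geq7$; see also \cite{Rad24}. That proof computes the first cohomology of the kernel $G_\sigma$ with coefficients in every simple module, starting from Sin's calculations \cite{Sin94a, Sin94b}. It then truncates $\Ind_{G(\sigma)}^Gk$, and removes one remaining weight by a case analysis based on Sin's tables.

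The aim of this paper is to prove Radu's two theorems without these steps. We measure weights by a linear form which $\tau$ multiplies by exactly $\sqrt2$, and we pass through $G_\sigma$ one $\tau$-adic digit at a time. Taking homomorphisms over $\ker\tau$ divides the size of a module by at least $\sqrt2$. Taking first cohomology does the same up to a bounded error. In degree one this error is incurred only once, however many digits there are. It follows that no non-trivial section of $\Ind_{G(\sigma)}^Gk$ contributes to $\Ext^1$, provided that the two highest weights are equal or differ in their middle digit.

The framework is that of \cite{BNP06}, as adapted in \cite{Ste13, Rad21}. From these papers we take the use of the induced module, the idea of moving a differing digit to a chosen position, and the reduction of self-extensions to Frobenius kernels. Arguments that proceed through the digits also occur in \cite[\S5]{PSS13} and \cite[Lemma 4.2.4]{Rad21}. What we add is the choice of linear form, the estimate in Proposition \ref{bound}(b), and its use in Proposition \ref{key}.

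The paper is arranged as follows. Section \ref{S2} lists the general results that we quote. Section \ref{S3} contains the estimates, and Section \ref{S4} deduces the main results, Theorems \ref{self} and \ref{ext}. The crudest form of the estimate already covers $s\geq5$. Subsection \ref{sharp} is needed only for $s=3,4$. We make no claim for $s\leq2$.

\section{Preliminaries}\label{S2}

\subsection{Notation}

Fix a maximal torus $T$ of $G$, with weight lattice $X$ and dominant weights $X_+$. The simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki, so that the highest short root is $\alpha_0=\omega_4$. For $\nu\in X_+$, the simple, induced and Weyl modules are denoted by $L(\nu)$, $\opH^0(\nu)$ and $V(\nu)$. Since $w_0=-1$, we have $L(\nu)^*\cong L(\nu)$ and $\opH^0(\nu)^*\cong V(\nu)$. All $G$-modules are rational and, except in Subsection \ref{filt}, finite-dimensional.

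\subsection{The Ree groups}

The isogeny $\tau$ stabilises $T$, its square is the Frobenius map, and it acts on $X$ by
\[\omega_4\mapsto\omega_1\mapsto2\omega_4,\qquad \omega_3\mapsto\omega_2\mapsto2\omega_3.\]
For $t\geq1$, let $G_{t/2}$ be the scheme-theoretic kernel of $\tau^t$, and let $M^{(t/2)}$ be the twist of a $G$-module $M$ by $\tau^t$. If $G_{t/2}$ acts trivially on $M$, we write $M^{(-t/2)}$ for the untwist. When $t$ is even, $G_{t/2}$ is a classical Frobenius kernel. The group $G_\tau=G_{1/2}$ has height one, and the non-zero weights of its Lie algebra $\mathfrak g_\tau$ are the short roots.

Put $X_\tau=\{0,\omega_4,\omega_3,\omega_3+\omega_4\}$, and let $X_{t/2}$ be the set of weights $\lambda=\sum_{i=0}^{t-1}\tau^i\lambda_i$ with all $\lambda_i\in X_\tau$. The $\lambda_i$ are uniquely determined, and we call them the \emph{digits} of $\lambda$. Throughout, $r=2s+1$, $\sigma=\tau^r$, $G_\sigma=G_{r/2}$ and $X_\sigma=X_{r/2}$.

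We quote the following three results.

\begin{itemize}
\item[(A)] (Steinberg \cite{Ste63}; see \cite[Remark 2.2.1]{BNP+12}.) For $\lambda\in X_{t/2}$ and $\nu\in X_+$ we have $L(\lambda+\tau^t\nu)\cong L(\lambda)\otimes L(\nu)^{(t/2)}$. The $L(\lambda)$ with $\lambda\in X_{t/2}$ restrict to a complete set of pairwise non-isomorphic simple modules for $G_{t/2}$, and also for $G(\sigma)$ when $t=r$.
\item[(B)] (\cite[II.2.12, II.12.9]{Jan03}.) We have $\Ext^1_G(L(\lambda),L(\lambda))=0$ for $\lambda\in X_+$. For an \emph{integer} $m\geq1$ and $\lambda\in X_m$, we have $\Ext^1_{G_m}(L(\lambda),L(\lambda))=0$. The second statement is Andersen's theorem \cite{And84}, which applies since $G$ is not of type $C_n$.
\item[(C)] (\cite[Proposition 3.1.2]{BNP+12}.) The module $\mathcal G(k)=\Ind_{G(\sigma)}^Gk$ has an increasing exhaustive filtration with one section $\opH^0(\nu)\otimes\opH^0(\nu)^{(r/2)}$ for each $\nu\in X_+$. Its first term is the submodule $k$ of constant functions.
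\end{itemize}

\subsubsection*{Spectral sequences}
Let $H\leq K$ be two groups among the $G_{t/2}$ and $G$, and let $N$ be a $G$-module. We use only the first terms of the Lyndon--Hochschild--Serre spectral sequence \cite[I.6.6]{Jan03}, which form an exact sequence of $G$-modules
\begin{equation}\label{LHS}
0\to\opH^1(K/H,N^H)\to\opH^1(K,N)\to\opH^1(H,N)^{K/H}.
\end{equation}

\section{Weight estimates for the Frobenius kernels}\label{S3}

\subsection{The size of a module}

Put $\theta=\sqrt2$, and define an additive map $f:X\to\mathbb R$ by
\[f(\omega_1)=\theta,\qquad f(\omega_2)=2\theta,\qquad f(\omega_3)=2,\qquad f(\omega_4)=1.\]
Then $f(\tau\xi)=\theta f(\xi)$ for all $\xi\in X$, and $f$ takes the values $0,1,2,3$ on $X_\tau$. The simple roots are
\[2\omega_1-\omega_2,\qquad -\omega_1+2\omega_2-2\omega_3,\qquad -\omega_2+2\omega_3-\omega_4,\qquad -\omega_3+2\omega_4,\]
on which $f$ takes the non-negative values $0$, $3\theta-4$, $3-2\theta$, $0$. Hence $\xi\leq\xi'$ in the dominance order implies $f(\xi)\leq f(\xi')$.

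The \emph{size} $\|M\|$ of a $G$-module $M$ is the largest value of $f$ on its weights, with $\|0\|=-\infty$. In a short exact sequence, the size of the middle term is the larger of the other two sizes. Moreover,
\[\|M\otimes N\|=\|M\|+\|N\|,\qquad \|M^{(t/2)}\|=\theta^t\|M\|,\qquad \|L(\nu)\|=\|\opH^0(\nu)\|=f(\nu),\]
and $f(\nu)\geq1$ for every non-zero $\nu\in X_+$.

\begin{lemma}\label{size}
Let $M$ be a $G$-module.
\begin{itemize}
\item[(a)] If $\|M\|<1$, then $G$ acts trivially on $M$.
\item[(b)] If $\nu\in X_+$ and $\|M\|<f(\nu)$, then $\Ext^i_G(V(\nu),M)=0$ for $i=0,1$.
\item[(c)] If $\lambda\in X_{t/2}$, then $f(\lambda)+\|\Hom_{G_{t/2}}(L(\lambda),M)\|\leq\|M\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) All composition factors of $M$ are trivial, and $\Ext^1_G(k,k)=0$.

(b) No weight $\xi$ of $M$ satisfies $\xi\geq\nu$. As $V(\nu)$ is generated by a vector $v$ of weight $\nu$, the case $i=0$ follows. In an extension of $V(\nu)$ by $M$, the weight $\nu$ is maximal, so a weight vector lifting $v$ is a maximal vector. The universal property of $V(\nu)$ \cite[II.2.13]{Jan03} then gives a splitting.

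(c) By (A), $L(\lambda)$ is simple for $G_{t/2}$. Thus evaluation is an injective $G$-homomorphism $L(\lambda)\otimes\Hom_{G_{t/2}}(L(\lambda),M)\to M$.
\end{proof}

\subsection{$G_{t/2}$-cohomology}

Let $\lambda,\mu\in X_{t/2}$. For a $G$-module $M$ and $j=0,1$, put
\[C^j_t(M)=\opH^j(G_{t/2},L(\lambda)\otimes L(\mu)\otimes M)^{(-t/2)}\cong\Ext^j_{G_{t/2}}(L(\lambda),L(\mu)\otimes M)^{(-t/2)}.\]
The first expression shows that this $G$-module is symmetric in $\lambda$ and $\mu$.

For $0<u<t$, write $\lambda=\lambda'+\tau^u\lambda''$ and $\mu=\mu'+\tau^u\mu''$, with $\lambda',\mu'\in X_{u/2}$ and $\lambda'',\mu''\in X_{(t-u)/2}$. We write $C^j_u$ for the functor attached to $\lambda',\mu'$ and $G_{u/2}$, and $D^j$ for the one attached to $\lambda'',\mu''$ and $G_{(t-u)/2}$. By (A),
\[\opH^j(G_{u/2},L(\lambda)\otimes L(\mu)\otimes M)^{(-u/2)}\cong L(\lambda'')\otimes L(\mu'')\otimes C^j_u(M).\]
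Since $\tau^u$ identifies $G_{t/2}/G_{u/2}$ with $G_{(t-u)/2}$, taking fixed points and applying \eqref{LHS} give an isomorphism and an exact sequence
\begin{gather}
C^0_t(M)\cong D^0C^0_u(M),\label{split0}\\
0\to D^1C^0_u(M)\to C^1_t(M)\to D^0C^1_u(M).\label{split1}
\end{gather}

Part (a) of the next result is the argument of \cite[Proposition 3.1]{BNP06}, with $f$ in place of $\alpha_0^\vee$.

\begin{prop}\label{bound}
Let $c=7$. For all $t\geq1$, all $\lambda,\mu\in X_{t/2}$ and all $G$-modules $M$, we have
\begin{itemize}
\item[(a)] $\theta^t\|C^0_t(M)\|\leq\|M\|$;
\item[(b)] $\theta^t\|C^1_t(M)\|\leq\|M\|+c\,\theta^{t-1}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By symmetry we may suppose that $f(\mu)\leq f(\lambda)$. Lemma \ref{size}(c), applied to $L(\mu)\otimes M$, gives $f(\lambda)+\theta^t\|C^0_t(M)\|\leq f(\mu)+\|M\|$.

(b) First let $t=1$, and put $N=L(\lambda)\otimes L(\mu)\otimes M$. As a $T$-module, $\opH^1(G_\tau,N)$ embeds in the ordinary Lie algebra cohomology $\opH^1(\mathfrak g_\tau,N)$ \cite[I.9.19]{Jan03}, which is a subquotient of $\mathfrak g_\tau^*\otimes N$. Since $\|\mathfrak g_\tau^*\|=f(\omega_4)=1$, we obtain
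\begin{equation}\label{digit}
\theta\|C^1_1(M)\|\leq\|M\|+f(\lambda)+f(\mu)+1\leq\|M\|+7.
\end{equation}
Now let $t>1$, and choose any $0<u<t$. By induction and (a),
\begin{align*}
\theta^t\|D^1C^0_u(M)\|&\leq\theta^u\big(\|C^0_u(M)\|+c\,\theta^{t-u-1}\big)\leq\|M\|+c\,\theta^{t-1},\\
\theta^t\|D^0C^1_u(M)\|&\leq\theta^u\|C^1_u(M)\|\leq\|M\|+c\,\theta^{u-1}.
\end{align*}
The claim follows from \eqref{split1}.
\end{proof}

\subsection{$G_\sigma$-cohomology with induced coefficients}

We now take $t=r$ and $M=\opH^0(\nu)$.

\begin{prop}\label{key}
Let $s\geq5$, and let $\lambda,\mu\in X_\sigma$ satisfy either $\lambda=\mu$ or $\lambda_s\neq\mu_s$. Then
\[\|C^j_r(\opH^0(\nu))\|<f(\nu)\]
for $j=0,1$ and every non-zero $\nu\in X_+$.
\end{prop}

\begin{proof}
We have $c+1\leq\theta^{s+1}$, and therefore
\begin{equation}\label{numeric}
c\,\theta^s\leq\theta^r-\theta^s<\theta^r-1.
\end{equation}
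Put $M=\opH^0(\nu)$ and $x=\|M\|=f(\nu)\geq1$. The case $j=0$ is immediate from Proposition \ref{bound}(a), so let $j=1$.

If $x\geq\theta^s$, then Proposition \ref{bound}(b) and \eqref{numeric} give the result:
\[\theta^r\|C^1_r(M)\|\leq x+c\,\theta^{2s}<x+(\theta^r-1)\theta^s\leq\theta^rx.\]

Suppose now that $x<\theta^s$. We apply \eqref{split1} with $t=r$ and $u\in\{s,s+1\}$. For either choice of $u$, the right-hand term has size less than $x$, because
\[\theta^r\|D^0C^1_u(M)\|\leq x+c\,\theta^{u-1}<x+(\theta^r-1)\leq\theta^rx.\]
It remains to choose $u$ so that the left-hand term $D^1C^0_u(M)$ vanishes. By Proposition \ref{bound}(a), both $C^0_s(M)$ and $C^0_{s+1}(M)$ have size less than $1$. By Lemma \ref{size}(a), $G$ acts trivially on them.

If $\lambda_s\neq\mu_s$, take $u=s+1$. By \eqref{split0} and Schur's lemma,
\[C^0_{s+1}(M)\cong\Hom_{G_\tau}\big(L(\lambda_s),L(\mu_s)\otimes C^0_s(M)\big)^{(-1/2)}=0.\]
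If $\lambda=\mu$, take $u$ odd, so that $m=(r-u)/2$ is a positive integer. Then $D^1C^0_u(M)$ is a direct sum of copies of $\Ext^1_{G_m}(L(\lambda''),L(\lambda''))^{(-m)}$, which is zero by (B).
\end{proof}

\subsection{The cases $s=3,4$}\label{sharp}

The constant $c$ can be lowered by embedding into a multiple of the Steinberg module. This device is used for $G_\sigma$ in \cite[Lemma 4.1.3]{Rad21}, following \cite[Lemma 5.2]{BNP06}. Here we apply it to a single digit.

\begin{lemma}\label{three}
Proposition \ref{bound} holds with $c=3$, and Proposition \ref{key} holds for all $s\geq3$.
\end{lemma}

\begin{proof}
Let $\varpi=\omega_3+\omega_4$ and $\St=L(\varpi)$. The Steinberg module of $G_1$ is $\St\otimes\St^{(1/2)}$. It is projective and injective for $G_1$ \cite[II.10.2]{Jan03}, hence for $G_\tau$. So the same is true of $\St$ for $G_\tau$.

Let $\lambda,\mu\in X_\tau$. The module $N=L(\mu)\otimes L(\varpi-\mu)$ has size $3$ and has $\St$ as a composition factor. Thus $\Hom_{G_\tau}(\St,N)$ is non-zero, and $G$ acts trivially on it by Lemma \ref{size}(a),(c). Hence $\Hom_G(\St,N)\neq0$, and self-duality gives an embedding of $L(\mu)$ in $\St\otimes L(\varpi-\mu)$.

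It follows that $L(\mu)\otimes M$ embeds in the $G_\tau$-injective module $\St\otimes L(\varpi-\mu)\otimes M$. The cokernel $Q$ has size at most $\|M\|+6-f(\mu)$, and $\Hom_{G_\tau}(L(\lambda),Q)$ maps onto $\Ext^1_{G_\tau}(L(\lambda),L(\mu)\otimes M)$. By Lemma \ref{size}(c),
\[\theta\|C^1_1(M)\|\leq\|M\|+6-f(\lambda)-f(\mu).\]
Use this inequality when the integer $f(\lambda)+f(\mu)$ is at least $3$, and the first inequality of \eqref{digit} when it is at most $2$. In both cases $\theta\|C^1_1(M)\|\leq\|M\|+3$.

The induction in Proposition \ref{bound} is unchanged. The proof of Proposition \ref{key} requires only $c+1\leq\theta^{s+1}$, which now holds for $s\geq3$.
\end{proof}

\begin{remark}
Taking $M=k$ shows that $\Ext^1_{G_{t/2}}(L(\lambda),L(\mu))^{(-t/2)}$ has size at most $3/\sqrt2$, for all $t$ and all $\lambda,\mu\in X_{t/2}$. The values of $\langle\omega_i,\alpha_0^\vee\rangle$ are $2,4,3,2$, so $\langle\nu,\alpha_0^\vee\rangle\leq2f(\nu)$ on $X_+$. Every dominant weight $\nu$ of this module therefore satisfies $\langle\nu,\alpha_0^\vee\rangle\leq4$. This may be compared with the bound $16$ in \cite[Remark 4.1.4]{Rad21}. In particular, the exception for $F_4$ in \cite[Theorem 2.3.1]{BNP+12} is not needed.
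\end{remark}

\section{Extensions for the Ree groups of type $F_4$}\label{S4}

\subsection{The sections of $\Ind_{G(\sigma)}^Gk$}\label{filt}

\begin{prop}\label{res}
Let $s\geq3$, and let $\lambda,\mu\in X_\sigma$ satisfy either $\lambda=\mu$ or $\lambda_s\neq\mu_s$. Then restriction is an isomorphism
\[\Ext^1_G(L(\lambda),L(\mu))\longrightarrow\Ext^1_{G(\sigma)}(L(\lambda),L(\mu)).\]
\end{prop}

\begin{proof}
Put $N=L(\lambda)\otimes L(\mu)$, and let $S=\opH^0(\nu)\otimes\opH^0(\nu)^{(r/2)}$ with $\nu\in X_+$ non-zero. For $i,j\in\{0,1\}$ we have
\begin{align*}
\opH^i\big(G/G_\sigma,\opH^j(G_\sigma,N\otimes S)\big)&\cong\opH^i\big(G,C^j_r(\opH^0(\nu))\otimes\opH^0(\nu)\big)\\
&\cong\Ext^i_G\big(V(\nu),C^j_r(\opH^0(\nu))\big).
\end{align*}
This is zero by Lemma \ref{size}(b) and Proposition \ref{key} (with Lemma \ref{three} if $s=3,4$). By \eqref{LHS}, $\opH^i(G,N\otimes S)=0$ for $i=0,1$.

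Since cohomology commutes with direct limits, (C) gives $\opH^i(G,N\otimes(\mathcal G(k)/k))=0$ for $i=0,1$. The inclusion $k\subset\mathcal G(k)$ therefore induces the first isomorphism in
\[\opH^1(G,N)\cong\opH^1(G,N\otimes\mathcal G(k))\cong\opH^1(G(\sigma),N).\]
The second comes from the tensor identity and generalised Frobenius reciprocity, induction from a finite subgroup being exact \cite[I.3.6, I.4.6, I.5.13]{Jan03}. The composite is restriction.
\end{proof}

\subsection{Finite group extensions}

\begin{theorem}\label{self}
Let $r=2s+1$ with $s\geq3$. Then $\Ext^1_{G(\sigma)}(L(\lambda),L(\lambda))=0$ for every $\lambda\in X_\sigma$.
\end{theorem}

\begin{proof}
By Proposition \ref{res}, this group is $\Ext^1_G(L(\lambda),L(\lambda))$, which vanishes by (B).
\end{proof}

\begin{theorem}\label{ext}
Let $r=2s+1$ with $s\geq3$, and let $\lambda,\mu\in X_\sigma$ have digits $\lambda_i,\mu_i$. There is an integer $0\leq n<r$ such that
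\[\Ext^1_{G(\sigma)}(L(\lambda),L(\mu))\cong\Ext^1_G(L(\tilde\lambda),L(\tilde\mu)),\]
where
\[\tilde\lambda=\sum_{i=0}^{n-1}\tau^i\lambda_{i+r-n}+\sum_{i=n}^{r-1}\tau^i\lambda_{i-n}\]
and $\tilde\mu$ is formed from $\mu$ in the same way. If $\lambda=\mu$, any $n$ will do. If $\lambda_l\neq\mu_l$, one may take $n\equiv s-l\pmod r$.
\end{theorem}

\begin{proof}
The isogeny $\tau$ restricts to an automorphism of $G(\sigma)$ whose $r$th power is the identity. By (A), twisting by $\tau^n$ thus carries the $G(\sigma)$-modules $L(\lambda)$ and $L(\mu)$ to $L(\tilde\lambda)$ and $L(\tilde\mu)$. Hence
\[\Ext^1_{G(\sigma)}(L(\lambda),L(\mu))\cong\Ext^1_{G(\sigma)}(L(\tilde\lambda),L(\tilde\mu)).\]
For the stated choice of $n$, either $\tilde\lambda=\tilde\mu$ or $\tilde\lambda_s=\lambda_l\neq\mu_l=\tilde\mu_s$. Now apply Proposition \ref{res}.
\end{proof}

\end{document}
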